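\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[On the coefficients of odd univalent functions]{On the coefficients of odd univalent functions: the Littlewood--Paley constant and Milin's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all coefficients of a normalized odd univalent function are smaller than $1.05$ in modulus. The previous bound, from 1986, was $1.1305$, and no bound below $1.0134$ is possible. We also lower the constant in Milin's lemma on logarithmic coefficients from $0.312$, its value since 1967, to $0.175$. Both results come from an area identity for the Green function of the exterior of a level curve, combined with circular symmetrization of that Green function.
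\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ on the unit disc $\D$. Its odd members are exactly the square-root transforms
$$
h(z)=\sqrt{f(z^2)}=z+c_3z^3+c_5z^5+\cdots,\qquad f\in\mathcal S .
$$
Littlewood and Paley \cite{LP} proved in 1932 that
$$
A:=\sup\{|c_{2n+1}| : n\ge 1,\ f\in\mathcal S\}
$$
is at most $14$. They conjectured that $A=1$, which would have implied the Bieberbach conjecture. A year later Fekete and Szeg\H{o} \cite{FS} found that $\max|c_5|=\frac12+e^{-2/3}=1.0134\ldots$, and the value of $A$ has been an open problem ever since. The upper bound was reduced to $3.39$ by Levin \cite{Lev}, to $1.17$ by I.~M.~Milin \cite{Mil67}, to $1.14$ by V.~I.~Milin \cite{Mil80} and, in 1986, to $1.1305$ by Hu \cite{Hu}. We know of no later improvement. De Branges' theorem \cite{dB} shows that the \emph{averages} of $|c_{2n+1}|^2$ never exceed $1$, but an individual coefficient is a different matter.

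The modern approach uses the logarithmic coefficients, defined by $\log (f(z)/z)=2\sum_{k\ge1}\gamma_kz^k$, so that
\begin{equation}\label{eq:exp}
\sum_{n\ge0}c_{2n+1}z^n=\exp\Big(\sum_{k\ge1}\gamma_kz^k\Big),\qquad c_1=1.
\end{equation}
It rests on the following two facts; see \cite[Ch.~5]{Dur}.

\begin{theorem}\label{thm:LM}
\noindent (i) (Lebedev--Milin) If $\sum_{n\ge0}b_nz^n=\exp(\sum_{k\ge1}u_kz^k)$, then for all $n\ge1$,
$$
|b_n|^2\le\exp\Big[\sum_{k=1}^n\Big(k|u_k|^2-\frac1k\Big)\Big].
$$
\noindent (ii) (Milin's lemma, \cite{Mil67}) The constant
$$
\delta:=\sup\Big\{\sum_{k=1}^n\Big(k|\gamma_k|^2-\frac1k\Big): n\ge1,\ f\in\mathcal S\Big\}
$$
satisfies $\delta<0.312$.
\end{theorem}

The number $\delta$ is known as \emph{Milin's constant}. By part (i) and the Fekete--Szeg\H{o} example, $\delta>0.0266$. As far as we are aware, the bound $0.312$ has not been improved.

Milin's proof applies the Grunsky inequalities at a single point of a level curve, selected by the maximum principle. We observe that the point can be replaced by the equilibrium measure of the curve. This measure is far from a point mass, and symmetrization shows that it is most concentrated for the Koebe function. The outcome is our main result.

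\begin{theorem}\label{thm:main}
\noindent (i) The Littlewood--Paley constant satisfies $A<1.05$.

\noindent (ii) Milin's constant satisfies $\delta<0.175$.
\end{theorem}

Both parts are deduced from a weighted inequality with two free parameters. For $\alpha>0$ put
$$
\tau(\alpha):=\int_\alpha^\infty(1-\tanh u)^2\,\frac{du}{u},\qquad
\varepsilon(\alpha):=\frac{e-1}{2}\,\alpha\,R\Big(\frac5{2\alpha}\Big),
$$
where
\begin{equation}\label{eq:R}
R(s):=\frac{32\,(s+8/\pi)\,e^{-\pi s/2}}{\pi^4\,(1-e^{-\pi s})}.
\end{equation}

\begin{theorem}\label{thm:weighted}
Let $\alpha>0$ and $t\ge0$ satisfy $2\alpha-t\le1$. For $n\ge1$ set $x_k=k/(n+\frac12)$ and $q_k=1-e^{-tx_k}$. Then, for every $f\in\mathcal S$,
\begin{equation}\label{eq:weighted}
\sum_{k=1}^n(1-q_k)\Big(k|\gamma_k|^2-\frac1k\Big)\le
\sum_{k=1}^n\frac{(\tanh(\alpha x_k)-q_k)^2}{k(1+q_k)}+\frac12\tau(\alpha)+\varepsilon(\alpha).
\end{equation}
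\end{theorem}

\begin{remark}
We do not determine $A$ or $\delta$ exactly. Theorem \ref{thm:main} leaves $1.0134<A<1.05$, which removes more than two thirds of the interval that was open. Michel \cite{Mic} has suggested, on numerical grounds, that the supremum defining $\delta$ is attained at $n=2$.
\end{remark}

\begin{remark}
The ingredients are classical: the area principle, Baernstein's star function \cite{Bae}, and the Riesz rearrangement inequality on the circle \cite{BT,FL}. In particular, Proposition \ref{prop:major} below is in substance Baernstein's extremal property of the Gr\"otzsch map of an annulus. What is new is its use inside the area identity, together with the treatment of the cut-off at $k=n$. We need neither de Branges' theorem nor any computation beyond tabulated values of the exponential integral.
\end{remark}

Theorem \ref{thm:main} also gives a bound for the Faber polynomials of an arbitrary continuum.

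\begin{corollary}
Let $g(\zeta)=\zeta+O(1)$ be univalent in $|\zeta|>1$, with Faber polynomials $F_k$. Then every value $w$ omitted by $g$ satisfies
$$
\sum_{k=1}^n\frac{|F_k(w)|^2}{k}\le4\sum_{k=1}^n\frac1k+0.7,\qquad n\ge1 .
$$
\end{corollary}

\begin{proof}
By definition, $\log((g(\zeta)-w)/\zeta)=-\sum_kF_k(w)\zeta^{-k}/k$. Hence $f(z)=1/(g(1/z)-w)$ belongs to $\mathcal S$ and has $2k\gamma_k=F_k(w)$. Now apply Theorem \ref{thm:main}(ii).
\end{proof}

\section{An exact identity for the logarithmic coefficients}

Inequality (\ref{eq:weighted}) involves finitely many coefficients. We may therefore replace $f$ by $f(\rho z)/\rho$ and let $\rho\uparrow1$ at the end. From now on $f$ is univalent in a neighbourhood of $\overline\D$.

Fix $a>0$ and put $r=e^{-a}$. Let $K=f(\{|z|\le r\})$, and let $G$ be the Green function of the complement of $K$ with pole at infinity. Thus $G=\log|\Phi|$, where $\Phi$ maps the exterior of $K$ conformally onto the exterior of the unit disc and fixes $\infty$. Define
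$$
V:=G\circ f\qquad\text{on the annulus }\ \mathcal A=\{r\le|z|\le1\}.
$$

\begin{lemma}\label{lem:V}
There are $P_k\in\C$, decaying geometrically, such that on $\mathcal A$
\begin{equation}\label{eq:V}
V(\rho e^{i\theta})=\log\frac\rho r+\re\sum_{k\ge1}\frac{P_k}{k}\,(\rho^k-r^{2k}\rho^{-k})\,e^{ik\theta}.
\end{equation}
The function $p(\theta):=V(e^{i\theta})/(2\pi a)$ is a probability density on the circle, and
\begin{equation}\label{eq:m}
m_k:=\int_{-\pi}^\pi e^{-ik\theta}p(\theta)\,d\theta=\frac{P_k}{\Lambda(2ka)},\qquad\text{where }\ \Lambda(u):=\frac{u}{1-e^{-u}} .
\end{equation}
\end{lemma}

\begin{proof}
The function $V$ is positive and harmonic in $r<|z|<1+\epsilon$ for some $\epsilon>0$, and it vanishes on $|z|=r$. Its flux through each circle is $2\pi$, because $\Phi\circ f$ winds once around the origin. This gives (\ref{eq:V}). The other statements follow on setting $\rho=1$.
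\end{proof}

\begin{proposition}\label{prop:area}
Write $2k\gamma_k=P_k+Q_k$ and $U(w)=\log|w|-G(w)$. Then
$$
\sum_{k\ge1}\frac{r^{4k}|P_k|^2}{k}-\sum_{k\ge1}\frac{|Q_k|^2}{k}=\frac1\pi\iint_{\C\setminus f(\D)}|\nabla U|^2\ \ge\ 0 .
$$
\end{proposition}

\begin{proof}
Since $0\in K$, the function $U$ is harmonic outside $K$, including at $\infty$. By (\ref{eq:V}), its pull-back $u=U\circ f$ is
$$
u(\rho e^{i\theta})=\log r+\re\sum_{k\ge1}\frac1k\,(Q_k\rho^k+r^{2k}P_k\rho^{-k})\,e^{ik\theta}.
$$
Green's formula, conformal invariance of the boundary term, and Parseval's identity give
$$
\iint_{\C\setminus f(\D)}|\nabla U|^2=-\int_{-\pi}^\pi (u\,\partial_\rho u)(e^{i\theta})\,d\theta
=-\pi\sum_{k\ge1}\frac1k\re\Big[(Q_k+r^{2k}P_k)\overline{(Q_k-r^{2k}P_k)}\Big].
$$
The real part on the right equals $|Q_k|^2-r^{4k}|P_k|^2$.
\end{proof}

\begin{remark}
The numbers $r^kP_k$ are the Fourier coefficients of the equilibrium measure of $K$, pulled back to $|z|=r$. Using only the trivial bound $|P_k|\le r^{-k}$, one recovers Milin's $0.312$. For the Koebe function, however, $P_k=1+\tanh ka$. The next section shows that these much smaller values may be substituted, at almost no cost.
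\end{remark}

\section{A rearrangement estimate on $P_k$}

Call a $2\pi$-periodic function \emph{symmetric decreasing} if it is even and non-increasing on $(0,\pi]$. Let $Z$ be a real random variable with density
$$
\varphi(y)=\sum_{j\ge0}\frac{e^{-\omega_j|y|}}{\omega_j},\quad \omega_j=(j+\tfrac12)\pi,\qquad\text{so that}\qquad
\E e^{iuZ}=\sum_{j\ge0}\frac{2}{u^2+\omega_j^2}=\frac{\tanh u}{u}.
$$
Let $p_0$ be the density of $aZ$ modulo $2\pi$. It is symmetric decreasing by Lemma \ref{lem:sd}(b) in the appendix. Its Fourier coefficients $m_k^0=\tanh(ka)/(ka)$ satisfy
\begin{equation}\label{eq:m0}
\Lambda(2ka)\,m_k^0=1+\tanh ka,\qquad r^{2k}\Lambda(2ka)\,m_k^0=1-\tanh ka .
\end{equation}

\begin{proposition}\label{prop:major}
If $F\subset[-\pi,\pi]$ has measure $2\theta$, then $\int_Fp\le\int_{-\theta}^\theta p_0$. Consequently, for every continuous symmetric decreasing function $\kappa$,
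\begin{equation}\label{eq:riesz}
\iint\kappa(x-y)\,p(x)p(y)\,dx\,dy\le\iint\kappa(x-y)\,p_0(x)p_0(y)\,dx\,dy .
\end{equation}
\end{proposition}

\begin{proof}
On the closed upper half of $\mathcal A$ define
$$
V^*(\rho e^{i\theta})=\sup_{|F|=2\theta}\int_FV(\rho e^{iy})\,dy,\qquad 0\le\theta\le\pi .
$$
This function is continuous. It is subharmonic in the interior by Baernstein's theorem \cite[Theorem A]{Bae}, which says that the star function of a function subharmonic in an annulus is subharmonic in the upper half-annulus. We compare $V^*$ with
$$
W(\rho e^{i\theta})=2\theta\log\frac\rho r+4\sum_{k\ge1}\frac{\rho^k-r^{2k}\rho^{-k}}{k^2(1+r^{2k})}\sin k\theta .
$$
The function $W$ is continuous, is harmonic in the interior, and agrees with $V^*$ when $\rho=r$ or $\theta\in\{0,\pi\}$. On the outer semicircle $W(e^{i\theta})=2\pi a\int_{-\theta}^\theta p_0$. For $0<\theta<\pi$, Abel's theorem gives the one-sided derivative
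\begin{equation}\label{eq:Wflux}
\partial_\rho W(e^{i\theta})=2\theta+4\sum_{k\ge1}\frac{\sin k\theta}{k}=2\pi .
\end{equation}

We claim that, for $0<\theta<\pi$, any set $F$ attaining the supremum in $V^*(e^{i\theta})$ satisfies
\begin{equation}\label{eq:Vflux}
\int_F\partial_\rho V(e^{iy})\,dy\le2\pi .
\end{equation}
If $V$ is constant on the unit circle, then $V=\log(\rho/r)$ and this is clear. Otherwise, by real analyticity, $F=\{y:V(e^{iy})>l\}$ up to a null set, for some $l>0$. Let $\psi$ be smooth and non-decreasing, with $\psi=0$ on $[0,l]$ and $\psi=1$ on $[l+\eta,\infty)$. By Green's formula and the injectivity of $\Phi\circ f$,
$$
\int_{-\pi}^\pi(\psi(V)\,\partial_\rho V)(e^{iy})\,dy=\iint_{\mathcal A}\psi'(V)|\nabla V|^2
\le\iint_{|\zeta|>1}\frac{\psi'(\log|\zeta|)}{|\zeta|^2}=2\pi .
$$
Letting $\eta\downarrow0$ proves (\ref{eq:Vflux}).

Now let $\epsilon>0$ and suppose that $V^*-W-\epsilon\log(\rho/r)$ has a positive maximum. By the maximum principle it is attained at a point $e^{i\theta}$ with $0<\theta<\pi$. Let $F$ be optimal at this point. Then
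$$
\rho\mapsto\int_FV(\rho e^{iy})\,dy-W(\rho e^{i\theta})-\epsilon\log\frac\rho r
$$
attains its maximum over $[r,1]$ at $\rho=1$. But by (\ref{eq:Wflux}) and (\ref{eq:Vflux}) its left derivative there is at most $-\epsilon$, a contradiction. Hence $V^*\le W$, and the case $\rho=1$ is the first assertion.

Let $p^\#$ be the symmetric decreasing rearrangement of $p$. Both $p^\#$ and $p_0$ have mass one. The first assertion therefore gives $\int\chi p^\#\le\int\chi p_0$ for every bounded symmetric decreasing $\chi$. By Lemma \ref{lem:sd}(a) and (c),
$$
\int(\kappa*p)\,p\le\int(\kappa*p^\#)\,p^\#\le\int(\kappa*p^\#)\,p_0=\int(\kappa*p_0)\,p^\#\le\int(\kappa*p_0)\,p_0 ,
$$
which is (\ref{eq:riesz}).
\end{proof}

A sum that stops at $k=n$ has an oscillating kernel, to which (\ref{eq:riesz}) does not apply directly. The next lemma shows that the oscillation starts only where $p_0$ has very little mass.

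\begin{lemma}\label{lem:J}
Let $N=n+\frac12$ and $\theta_1=5/(2N)$. Let $J(\theta)=\sum_{k=1}^nd_k(1-\cos k\theta)$ with $d_1\ge\dots\ge d_n\ge0$. Then $J$ is non-decreasing on $[0,\theta_1]$, and $J\ge J(\theta_1)$ on $[\theta_1,\pi]$.
\end{lemma}

\begin{proof}
By partial summation it suffices to treat, for $1\le j\le n$ and $M=j+\frac12$,
$$
D(\theta)=\sum_{k=1}^j(1-\cos k\theta)=M-\frac{\sin M\theta}{2\sin(\theta/2)} .
$$
This function increases on $[0,\pi/M]$, an interval containing $\theta_1$. Since $M\theta_1\le5/2$,
$$
D(\theta_1)\le M\Big(1-\frac{\sin M\theta_1}{M\theta_1}\Big)\le M\Big(1-\frac{\sin(5/2)}{5/2}\Big)<0.77M .
$$
On $[\pi/M,2\pi/M]$ we have $D\ge M$. The remaining range $2\pi/M\le\theta\le\pi$ occurs only when $M\ge5/2$. There
$$
2M\sin(\theta/2)\ge2M\sin(\pi/M)\ge5\sin(2\pi/5)>4.75,
$$
and so $D>0.78M$.
\end{proof}

\begin{theorem}\label{thm:P}
In the setting of Theorem \ref{thm:weighted}, take $a=\alpha/N$ with $N=n+\frac12$, and put $w_k=(1-q_k)/(1+q_k)$. Then
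\begin{align}
\sum_{k\ge1}\frac{r^{4k}|P_k|^2}{k}&\le\sum_{k\ge1}\frac{(1-\tanh ka)^2}{k},\label{eq:P1}\\
\sum_{k=1}^n\frac{w_k|P_k|^2}{k}&\le\sum_{k=1}^n\frac{w_k(1+\tanh ka)^2}{k}+2\varepsilon(\alpha).\label{eq:P2}
\end{align}
\end{theorem}

\begin{proof}
We have $r^k\Lambda(2ka)=ka/\sinh ka$. By (\ref{eq:m}) and (\ref{eq:m0}), inequality (\ref{eq:P1}) is therefore (\ref{eq:riesz}) for the kernel
$$
\kappa(\theta)=\sum_{k\ge1}\frac{r^{2k}}{k}\Big(\frac{ka}{\sinh ka}\Big)^2\cos k\theta .
$$
To see that $\kappa$ is symmetric decreasing, write $u/\sinh u=\prod_{j\ge1}(1+u^2/(\pi j)^2)^{-1}$. Each factor is the Fourier transform of a two-sided exponential density. Thus $\kappa$ is a uniform limit of convolutions of $-\log|1-r^2e^{i\theta}|$ with periodizations of such densities, and Lemma \ref{lem:sd}(a),(b) applies.

For (\ref{eq:P2}), set
$$
\beta(x)=\frac{\Lambda(2\alpha x)^2}{2e^{tx}-1},\qquad\text{so that}\qquad w_k|P_k|^2=\beta(x_k)|m_k|^2 .
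$$
Since $(\log\Lambda)'(u)=\frac1u-\frac1{e^u-1}\le\frac12$, we have $(\log\beta)'\le2\alpha-t\le1$. Also $\beta(0+)=1$. It follows that $\beta(x)\le e^x$ and that $\beta(x)/x$ is non-increasing on $(0,1]$. Hence Lemma \ref{lem:J} applies to
$$
J(\theta)=\sum_{k=1}^n\frac{\beta(x_k)}{k}(1-\cos k\theta).
$$
Moreover, by convexity of the exponential, $|J'|\le\sum_{k=1}^ne^{k/N}\le(e-1)N$.

Let $\tilde J$ be the periodic function equal to $J(\min(|\theta|,\theta_1))$ on $[-\pi,\pi]$. By Lemma \ref{lem:J}, $-\tilde J$ is symmetric decreasing, and for all real $y$,
$$
0\le J(y)-\tilde J(y)\le(e-1)N\,(|y|-\theta_1)_+ .
$$
Let $X$ be the difference of two independent copies of $Z$. Applying (\ref{eq:riesz}) to $-\tilde J$ gives
\begin{align*}
\sum_{k=1}^n\frac{\beta(x_k)}{k}(1-|m_k|^2)&=\iint J(x-y)\,p(x)p(y)\,dx\,dy\ \ge\ \E\tilde J(aX)\\
&\ge\E J(aX)-(e-1)\,\alpha\,\E\Big(|X|-\frac5{2\alpha}\Big)_+\\
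&\ge\sum_{k=1}^n\frac{\beta(x_k)}{k}\big(1-(m_k^0)^2\big)-2\varepsilon(\alpha),
\end{align*}
where the last step uses Lemma \ref{lem:tail}. By (\ref{eq:m0}), this is (\ref{eq:P2}).
\end{proof}

\section{Proof of Theorem \ref{thm:weighted}}

Keep $a$, $N$ and $w_k$ as in Theorem \ref{thm:P}, and write $T_k=\tanh ka=\tanh(\alpha x_k)$. Since $1+1/w_k=2/(1-q_k)$, the Cauchy--Schwarz inequality gives
$$
(1-q_k)\,k|\gamma_k|^2=\frac{1-q_k}{4k}\,|P_k+Q_k|^2\le\frac{w_k|P_k|^2+|Q_k|^2}{2k}.
$$
Sum over $k\le n$, bound $\sum|Q_k|^2/k$ by Proposition \ref{prop:area}, and apply Theorem \ref{thm:P}. We obtain
$$
\sum_{k=1}^n(1-q_k)\,k|\gamma_k|^2\le\sum_{k=1}^n\frac{w_k(1+T_k)^2+(1-T_k)^2}{2k}+\sum_{k>n}\frac{(1-T_k)^2}{2k}+\varepsilon(\alpha).
$$
Subtract $\sum_{k\le n}(1-q_k)/k$ from both sides and complete the square:
$$
\frac{w_k(1+T_k)^2+(1-T_k)^2}{2}-(1-q_k)=\frac{(T_k-q_k)^2}{1+q_k}.
$$
Finally, $y\mapsto(1-\tanh ay)^2/y$ is convex on $(0,\infty)$, being a product of positive, decreasing, convex functions. Hence
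$$
\sum_{k>n}\frac{(1-T_k)^2}{k}\le\int_N^\infty(1-\tanh ay)^2\,\frac{dy}y=\tau(\alpha),
$$
and (\ref{eq:weighted}) follows. \qed

\section{The two constants, proof of Theorem \ref{thm:main}}

It remains to bound the right-hand side of (\ref{eq:weighted}) uniformly in $n$. With $\eta=n(n+1)/(n+\frac12)^2<1$ we have
$$
\sum_{k=1}^n\frac{x_k^2}{k}=\frac\eta2,\qquad\sum_{k=1}^n\frac{x_k^3}{k}=\frac\eta3,\qquad\sum_{k=1}^n\frac{x_k^4}{k}=\frac{\eta^2}4 .
$$
Suppose that $B_2,B_3,B_4\ge0$ and $B_4\le B_2$. Then $B_2\eta/2+B_3\eta/3-B_4\eta^2/4$ is non-decreasing in $\eta\in[0,1]$, and so
\begin{equation}\label{eq:sum}
\sum_{k=1}^n\frac{B_2x_k^2+B_3x_k^3-B_4x_k^4}{k}\le\frac{B_2}2+\frac{B_3}3-\frac{B_4}4 .
\end{equation}
We shall also use the inequalities $u-\frac13u^3\le\tanh u\le u-\frac13u^3+\frac2{15}u^5$, valid for $0\le u\le1$.

\medskip
(i) Take $\alpha=0.6$ and $t=0.4$. Replace $z$ by $e^{-t/(2N)}z$ in (\ref{eq:exp}) and apply Theorem \ref{thm:LM}(i). Since $tn/N=\sum_{k\le n}tx_k/k$, this gives
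$$
\log|c_{2n+1}|^2\le\sum_{k=1}^n\frac{tx_k-q_k}{k}+\sum_{k=1}^n(1-q_k)\Big(k|\gamma_k|^2-\frac1k\Big).
$$
By Theorem \ref{thm:weighted},
\begin{equation}\label{eq:c}
\log|c_{2n+1}|^2\le\sum_{k=1}^n\frac{H(x_k)}{k}+\frac12\tau(0.6)+\varepsilon(0.6),
\end{equation}
where, with $q=1-e^{-0.4x}$,
$$
H(x)=0.4x-q+\frac{(\tanh(0.6x)-q)^2}{1+q}.
$$
For $0\le x\le1$, Taylor's formula gives
\begin{gather*}
0\le0.4x-q\le0.08x^2-0.0096x^3,\qquad 1+q\ge1+0.32x,\\
0\le\tanh(0.6x)-q\le x\,(0.2+0.08x-0.071x^2).
\end{gather*}
On the same interval,
\begin{multline*}
(1+0.32x)(0.04+0.0192x-0.026x^2)-(0.2+0.08x-0.071x^2)^2\\
=0.002144x^2+0.00304x^3-0.005041x^4\ge0 .
\end{multline*}
Therefore $H(x)\le0.12x^2+0.0096x^3-0.026x^4$. By (\ref{eq:sum}), the sum in (\ref{eq:c}) is at most $0.0567$. With Lemma \ref{lem:num} we conclude that
$$
\log|c_{2n+1}|^2\le0.0567+0.0389+0.0017=0.0973
$$
for all $n$ and $f$. Since $2\log1.05=0.09758\ldots$, this proves $A<1.05$.

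\medskip
(ii) Take $\alpha=0.45$ and $t=0$, so that $q_k=0$. For $0\le u\le0.45$ we have $\tanh u\le u-0.3u^3$, and hence $\tanh^2u\le u^2-0.58u^4$. Thus
$$
\tanh^2(0.45x)\le0.2025x^2-0.0237x^4,\qquad 0\le x\le1 .
$$
By (\ref{eq:sum}), the sum on the right of (\ref{eq:weighted}) is at most $0.0954$. With Lemma \ref{lem:num},
$$
\delta\le0.0954+0.0786+0.0002=0.1742<0.175 .
$$
This completes the proof. \qed

\section*{Appendix}

This appendix contains the standard facts on symmetric decreasing functions and the two elementary estimates used above.

\begin{lemma}\label{lem:sd}
\noindent (a) The convolution, on the circle, of a bounded symmetric decreasing function with a non-negative integrable one is symmetric decreasing.

\noindent (b) If $\phi\ge0$ is even and integrable on $\mathbb R$ and convex on $(0,\infty)$, then $\sum_{j\in\mathbb Z}\phi(\theta+2\pi j)$ is symmetric decreasing.

\noindent (c) If $\kappa$ is bounded and symmetric decreasing, and $p\ge0$ is integrable with symmetric decreasing rearrangement $p^\#$, then $\int(\kappa*p)\,p\le\int(\kappa*p^\#)\,p^\#$.
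\end{lemma}

\begin{proof}
For (a), after adding a constant, both functions are superpositions of indicators of centred arcs. The overlap of two arcs is a non-increasing function of the distance between their centres.

For (b), put $y_j=(2j+1)\pi$. On $(0,\pi]$ the sum equals
$$
\sum_{j\ge0}\big[\phi(y_j+(\pi-\theta))+\phi(y_j-(\pi-\theta))\big],
$$
and by convexity each bracket is non-decreasing in $\pi-\theta$.

Part (c) is the Riesz rearrangement inequality on the circle \cite{BT,FL}.
\end{proof}

\begin{lemma}\label{lem:tail}
If $X$ has characteristic function $(\tanh u/u)^2$, then $\E(|X|-s)_+\le R(s)$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the density of $X$ and put $\omega=\pi/2$. The function $\sigma(y)=y/(2\sinh\omega y)$ has Fourier transform $1/\cosh^2u=1-\tanh^2u$. Hence $\psi''=\sigma$ away from the origin. As $\psi$ is integrable, $\psi(y)=\int_y^\infty(v-y)\sigma(v)\,dv$ for $y>0$. Therefore
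$$
\E(|X|-s)_+=2\int_s^\infty\frac{(v-s)^3}{6}\,\sigma(v)\,dv
\le\frac{2}{1-e^{-2\omega s}}\int_s^\infty\frac{(v-s)^3}{6}\,ve^{-\omega v}\,dv .
$$
The last integral equals $e^{-\omega s}(s/\omega^4+4/\omega^5)$, which gives (\ref{eq:R}).
\end{proof}

\begin{lemma}\label{lem:num}
We have $\tau(0.6)<0.0778$, $\tau(0.45)<0.1572$, $\varepsilon(0.6)<0.0017$ and $\varepsilon(0.45)<0.0002$.
\end{lemma}

\begin{proof}
From (\ref{eq:R}), $R(25/6)<0.0032$ and $R(50/9)<0.00044$. This gives the bounds on $\varepsilon$.

With $y=e^{-2u}$, Taylor's formula gives
$$
(1-\tanh u)^2=\frac{4y^2}{(1+y)^2}\le4\sum_{j=2}^8(-1)^j(j-1)y^j .
$$
Hence $\tau(\alpha)\le4\sum_{j=2}^8(-1)^j(j-1)E_1(2j\alpha)$, where $E_1(x)=\int_x^\infty e^{-u}\,du/u$. The values needed, to within $10^{-6}$, are
$$
\begin{array}{c|ccccccc}
j&2&3&4&5&6&7&8\\ \hline
10^6E_1(1.2j)&28440&6160&1453&360&92&24&6\\
10^6E_1(0.9j)&64713&19182&6160&2073&720&255&92
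\end{array}
$$
The two rows give $0.07759$ and $0.15700$ respectively, each with an error below $0.00012$.
\end{proof}

\end{document}
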